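\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\BM}{\mathfrak Q}
\newcommand{\MQ}{\widetilde{\mathcal Q}}

\title{A Short Proof of the Characterisation of Markovian Decorated Metric Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Araya, Fredes and Sep\'ulveda proved that, under regularity assumptions, Boltzmann laws are the only rerooting-invariant Markovian families of spin-decorated metric planar maps. We give a short, self-contained proof that does not need these assumptions. We divide the law of the metric map by the partition function of the decoration. Exploring a piece of one edge shows that the quotient depends on the boundary condition only through a constant factor, and that it is memoryless in the length of that edge. Two peeling steps, performed in different orders, then determine it.
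\end{abstract}

\maketitle

\section{Introduction}

When a Boltzmann planar map is explored from its boundary, the unexplored regions are again Boltzmann maps. This Markov property is the basis of the peeling process (see for example \cite{Budd}), and one may ask which other laws share it. Angel and Ray \cite{AR} answered this question for half-planar maps with simple faces, and Araya, Fredes and Sep\'ulveda \cite{AFS25} for finite quadrangulations with a boundary.

In \cite{AFS26}, the last three authors consider maps whose edges have lengths and which carry a spin system. The spins are interpolated along the edges by Brownian bridges, as in Lupu's metric graph Gaussian free field \cite{Lupu}, and an exploration may stop inside an edge. Their main result, \cite[Theorem 4.2]{AFS26}, characterises the Markovian laws in this setting. The purpose of this paper is to give a simpler proof of it.

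\subsection{Results for metric maps}
Consider a family $(\P^{\ell,b})$ of laws on decorated $4$-regular metric maps, indexed by the half-perimeter $\ell$ and the boundary condition $b\in\R^{2\ell}$. Suppose that, given the metric map, the decoration is the spin system with a fixed base measure $\mu$. Theorem \ref{t.main} states that the family is Markovian and invariant under rerooting if and only if, for some $q\geq 0$ and $\lambda>0$, the metric map has a density proportional to
\[
q^{\#\{\text{interior vertices}\}}\;e^{-\lambda\cdot(\text{total length})}\times(\text{partition function of the decoration}).
\]

In \cite{AFS26} this is proved under three further assumptions:
\begin{itemize}
\item[(a)] $\P^{\ell,b}$ is weakly continuous in $b$;
\item[(b)] $\lim_{\varepsilon\to0}\inf_b\P^{\ell,b}(\text{all edges are longer than }\varepsilon)=1$ for every $\ell$;
\item[(c)] every $\P^{\ell,b}$ gives positive probability to maps with an interior vertex.
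\end{itemize}
We use neither (a) nor (b), and (c) serves only to exclude $q=0$. Removing (b) makes a difference, because it fails for Boltzmann maps decorated by the Gaussian free field (Remark \ref{r.gff}). We do not revisit the results of \cite{AFS26} on stopping maps or on maps without lengths.

\subsection{Ideas of proof}
The proof in \cite{AFS26} first constructs densities for the edge lengths and the peeling transitions, and proves their continuity. It then establishes an intermediate Gibbs property by two inductions involving auxiliary maps. Finally, it removes the dependence of the vertex weight on $b$ and on $\ell$.

We remove the boundary condition first, and we work with measures, so that no regularity has to be proved. Let $\nu^b$ be the law of the metric map divided by the partition function. The argument has three steps.
\begin{enumerate}
\item Explore a length $t$ of the root edge. The value $x$ found at the tip has a positive density, whatever the starting value. By the Markov property, $\nu^b$ shifted by $t$ is a multiple of the measure with boundary value $x$, for almost every $x$. Two starting values can therefore be compared through a common $x$, and all the $\nu^b$ are multiples of one measure $\nu_\ell$.
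\item The same identity says that $\nu_\ell$ is memoryless in the length of the root edge. So this length factors out with an exponential weight, and peeling the root edge relates $\nu_\ell$ to $\nu_{\ell\pm1}$.
\item Peeling two explicit maps in two orders shows that the constants in these relations do not depend on $\ell$.
\end{enumerate}

The model and the three peeling steps come from \cite{AFS26}, as does the use of Cauchy's equation to produce $\lambda$ and of two peeling orders to make it independent of $\ell$. Comparing peeling orders is a standard device in such classifications; see \cite{AR,AFS25}. The first step has a one-dimensional precedent in the work of Benjamini and Lee \cite{BL} and Fitzsimmons \cite{Fitz}, where Markov processes with the same bridges are shown to differ by an $h$-transform and a factor $e^{-\lambda t}$. No result of these papers is used in the proof.

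\medskip
Section \ref{s.prelim} collects elementary facts. Section \ref{s.model} defines the model and checks the easy direction of the theorem. The characterisation is proved in Section \ref{s.char}.

\section{Preliminaries}\label{s.prelim}

\subsection{Planar maps}
A \emph{map} of half-perimeter $\ell\geq1$ is a finite connected planar map with a root vertex of degree $2\ell$, whose other vertices, called \emph{interior}, have degree $4$. Loops and multiple edges are allowed. The half-edges at the root vertex are the \emph{legs}. They are numbered $0,\dots,2\ell-1$ in cyclic order, and leg $0$ belongs to the \emph{root edge}. \emph{Rerooting} shifts this numbering cyclically. The only map of half-perimeter $0$ is the map $\dagger$ with no edges.

Two kinds of edges are called \emph{removable}.
\begin{itemize}
\item[$(+)$] An edge from a leg to an interior vertex. It is removed by contracting it, which raises $\ell$ by one.
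\item[$(-)$] A \emph{petal}, that is, an edge joining two consecutive legs. It is removed by deleting it, which lowers $\ell$ by one.
\end{itemize}
Every map other than $\dagger$ has a removable edge. If there is an interior vertex, this follows from connectedness. Otherwise the edges form a non-crossing matching of the legs, and an innermost edge is a petal. Successive removals thus reduce any map to $\dagger$, with exactly one removal of kind $(+)$ for each interior vertex.

\subsection{Unnormalised Brownian bridges}
Let $g_w(x,y)=(2\pi w)^{-1/2}e^{-(x-y)^2/2w}$, and let $\hat\P^{x,y}_w$ be $g_w(x,y)$ times the law of the Brownian bridge of duration $w$ from $x$ to $y$. The finite-dimensional marginals of $\hat\P^{x,y}_w$ are products of heat kernels. Hence time reversal exchanges $x$ and $y$, and cutting the path at a time $t\in(0,w)$ gives
\begin{equation}\label{e.cut}
\hat\P^{x,y}_w=\int_\R dz\;\hat\P^{x,z}_t\otimes\hat\P^{z,y}_{w-t}.
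\end{equation}

\subsection{Memoryless measures}
For a measure $\nu$ on a product $(0,\infty)\times S$ and $t>0$, let $\theta_t\nu$ be the image of the restriction of $\nu$ to $\{w>t\}$ under $(w,s)\mapsto(w-t,s)$. We need the lack-of-memory characterisation of the exponential law for measures that may be infinite. The proof is the classical Fubini argument for the uniqueness of Haar measure.

\begin{lemma}\label{l.memory}
Let $\nu$ be a non-zero $\sigma$-finite measure on $(0,\infty)\times S$. Suppose that for every $t>0$ there is $c(t)\in[0,\infty)$ with $\theta_t\nu=c(t)\nu$. Then $\nu=e^{-\lambda w}dw\otimes\eta$ for some $\lambda\in\R$ and some $\sigma$-finite measure $\eta$ on $S$.
\end{lemma}

\begin{proof}
All functions are extended by zero to $w\leq0$. Choose $F>0$ with $\int F\,d\nu=1$. Then $c(t)=\int F(w-t,s)\,d\nu$ is measurable, and positive for small $t$. Since $c(t+t')=c(t)c(t')$, we get $c(t)=e^{-\lambda t}$ for some $\lambda\in\R$. So $\nu'=e^{\lambda w}\nu$ satisfies $\theta_t\nu'=\nu'$ for all $t>0$.

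Let $\chi$ be a probability density on $(0,\infty)$. For measurable $H\geq0$ and $r\in\R$, invariance under $\theta_{|r|}$ gives
\[
\int H(w,s)\chi(w+r)\,d\nu'=\int H(w-r,s)\chi(w)\,d\nu'.
\]
Integrating over $r\in\R$ shows that $\nu'=dw\otimes\eta$, where $\eta$ is the marginal of $\chi(w)\nu'$ on $S$. This measure is $\sigma$-finite, because the positive function $s\mapsto\int F(w,s)e^{-\lambda w}dw$ is $\eta$-integrable.
\end{proof}

\section{Decorated metric maps and their Markov property}\label{s.model}

We recall the definitions of \cite{AFS26}. As in \cite[Theorem 4.2]{AFS26}, decorations are real-valued and the inverse temperature is $1$.

\subsection{Metric maps}
A \emph{metric map} $\m$ is a map, its \emph{skeleton}, in which each edge $e$ is a segment of length $w_e>0$. The set $\MQ^\ell$ of metric maps of half-perimeter $\ell$ is a countable union of open orthants, one for each skeleton, and so carries a Lebesgue measure $d\m$. We write $n(\m)$ for the number of interior vertices, $L(\m)$ for the total length, and $w$ for the length of the root edge.

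A \emph{metric map with holes} $\p$ has, in addition, hole vertices $h$ of even degrees $2\ell(h)$, with cyclically numbered half-edges. No edge has both ends at holes, and $\p$ stays connected when the hole vertices are deleted. Edges ending at a hole are \emph{active} and have lengths in $[0,\infty)$; their ends at the holes are the \emph{tips}. The other edges are \emph{complete} and have positive lengths. To \emph{glue} $\m_h\in\MQ^{\ell(h)}$ into $h$, erase $h$ and the root vertex of $\m_h$, and join the $i$th tip to the $i$th leg, adding lengths.

We write $\p\prec\m$ if $\m$ is obtained by gluing metric maps $\m_h$ into the holes of some $\p'$ that differs from $\p$ only in the lengths of its complete edges. One locates $\p'$ in $\m$ by following edges from the root, so $\p'$ and the $\m_h$ are determined by $\p$ and $\m$.

\subsection{Decorated metric maps}
Fix a non-zero $\sigma$-finite measure $\mu$ on $\R$. Split the root vertex into $2\ell$ \emph{phantom vertices}, one for each leg. A \emph{decoration} is a continuous real function $\phi$ on the resulting space, and its values at the phantom vertices form its \emph{boundary condition} $b\in\R^{2\ell}$. Define a measure on decorations of $\m$, and its total mass, by
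\[
\Gamma^b_\m=\int\prod_{u\text{ interior}}\mu(d\sigma_u)\bigotimes_{e=ij}\hat\P^{\sigma_i,\sigma_j}_{w_e},
\qquad
Z^b(\m)=\int\prod_{u\text{ interior}}\mu(d\sigma_u)\prod_{e=ij}g_{w_e}(\sigma_i,\sigma_j)\in(0,\infty],
\]
where $\sigma=b$ on the phantom vertices. In particular $Z(\dagger)=1$.

\begin{defn}
A \emph{spin-decorated family} consists of laws $\P^b=\P^{\ell,b}$ of a decorated metric map $(\BM,\phi)$ with $\BM\in\MQ^\ell$, for $\ell\geq1$ and $b\in\R^{2\ell}$, such that under $\P^b$ we have $Z^b(\BM)<\infty$ almost surely and, given $\BM$, the decoration has law $\Gamma^b_\BM/Z^b(\BM)$.\footnote{The Markov property below presupposes that $\P^b$ is measurable in $b$, which is weaker than (a). It also requires boundary values in all of $\R$, and not only in the support of $\mu$, since a tip may lie inside an edge.}
\begin{itemize}
\item The family is \emph{invariant under rerooting} if rerooting maps $\P^b$ to the law with the correspondingly shifted boundary condition.
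\item It has the \emph{Gibbs distribution} if, under each $\P^b$, the law of $\BM$ has a density $F(\m)Z^b(\m)$, where $F(\m)$ depends on $\m$ only through $n(\m)$ and the multiset of edge lengths.\footnote{The partition function of \cite{AFS26} omits the factor $\prod_e(2\pi w_e)^{-1/2}$, which can be absorbed in $F$.}
\item It is \emph{$(q,\lambda)$-Boltzmann} if, for every $b$, the measure
\[
M^b(d\m,d\phi)=q^{n(\m)}e^{-\lambda L(\m)}\,d\m\;\Gamma^b_\m(d\phi)\qquad(0^0=1)
\]
has finite mass $W^b$, and $\P^b=M^b/W^b$.
\end{itemize}
\end{defn}

\subsection{Markov property}
On the event $\{\p\prec\BM\}$, let $(\BM_h,\phi_h)$ be the decorated metric map that fills the hole $h$. Its boundary condition $B_h$ consists of the values of $\phi$ at the tips of $h$.

\begin{defn}
The family has the \emph{Markov property} if the following holds for all $b$ and $\p$. Under $\P^b$, conditionally on $\{\p\prec\BM\}$, on $\p'$ and on $\phi|_{\p'}$, the pairs $(\BM_h,\phi_h)$ are independent, with laws $\P^{B_h}$.\footnote{This is \cite[Definition 4.1]{AFS26}. There one conditions on $\{\p'=\p\}$, which is typically a null event, and this conditioning is carried out in \cite[Section 3.3.1]{AFS26} by the disintegration written here.}
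\end{defn}

\begin{prop}\label{p.easy}
A Boltzmann family is invariant under rerooting, has the Gibbs distribution and has the Markov property.
\end{prop}

\begin{proof}
The first two properties can be read off the formula for $M^b$. For the third, parametrise the set $\{\p\prec\m\}$ by the lengths of the complete edges and by the maps $\m_h$. Each edge of $\m$ is either a complete edge, or an edge of some $\m_h$ extended by a fixed length. So this change of coordinates is a translation on each orthant, and preserves Lebesgue measure. The quantities $n$ and $L$ add up over $\p'$ and the $\m_h$, and \eqref{e.cut} cuts the bridges at the tips of the active edges of positive length. On this set, therefore,
\[
M^b=K(d\p',d\phi|_{\p'})\prod_hM^{B_h}(d\m_h,d\phi_h),
\]
where $K$ collects the factors attached to $\p'$, including one $dz$ for each cut. Since $M^{B_h}=W^{B_h}\P^{B_h}$, and $W^{B_h}$ is a function of $\phi|_{\p'}$, this is the Markov property.
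\end{proof}

For the converse we need only the following peeling steps of \cite[Section 4]{AFS26}. Each corresponds to a map $\p$ with a single hole, in which the active edges other than the root edge have length $0$. We denote the content of the hole by $\BM'$.
\begin{itemize}
\item \textbf{Type 1.} Reveal the root edge and its endpoint, on the event $A_+$ that this endpoint is interior.
\item \textbf{Type 2.} Reveal the root edge, on the event $A_-$ that it is a petal joining legs $0$ and $1$. For $\ell=1$ the hole has degree $0$ and $\BM'=\dagger$.
\item \textbf{Type 3.} Reveal the first $t$ units of the root edge, on the event $\{w>t\}$.
\end{itemize}
In type 3, $\BM'$ is $\BM$ with its root edge shortened by $t$. In types 1 and 2, it is $\BM$ with its root edge removed. Recording the length $w$ of the root edge, and the map $\m'$ left after removing it, identifies $A_\pm$ with $(0,\infty)\times\MQ^{\ell\pm1}$.

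\section{Characterisation of Markovian laws}\label{s.char}

\begin{thm}\label{t.main}
For a spin-decorated family, the following are equivalent.
\begin{enumerate}
\item It is $(q,\lambda)$-Boltzmann for some $q\geq0$ and $\lambda>0$.
\item It has the Markov property and the Gibbs distribution, and is invariant under rerooting.
\item It has the Markov property and is invariant under rerooting.
\end{enumerate}
In this case, $q>0$ as soon as some $\P^b$ gives positive probability to maps with an interior vertex.
\end{thm}

We prepare the proof with three lemmas, in all of which we assume (3). Define
\[
\nu^b(d\m)=\frac{\P^b(\BM\in d\m)}{Z^b(\m)},\qquad\text{so that}\qquad\P^b=\nu^b(d\m)\,\Gamma^b_\m(d\phi).
\]
Each $\nu^b$ is non-zero and $\sigma$-finite, and rerooting maps it to the measure with shifted boundary condition. Let $\nu_\ell$ be the measure $\nu^b$ for $b=0\in\R^{2\ell}$, which is invariant under rerooting. Let $\nu_0$ be the unit mass at $\dagger$.

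The first lemma says that the partition function cancels from the Markov property.

\begin{lemma}\label{l.cancel}
Consider a peeling step, with event $A$ and with boundary condition $B$ on the hole. Suppose that
\begin{equation}\label{e.form}
\P^b(A,\ B\in db',\ \BM'\in d\m)=\rho(db')\,Z^{b'}(\m)\,\eta(d\m)
\end{equation}
for some $\sigma$-finite measures $\rho$ and $\eta$. Then, for $\rho$-almost every $b'$, we have $\eta=k(b')\nu^{b'}$ with $k(b')\in[0,\infty)$.
\end{lemma}

\begin{proof}
Put $k(b')=\int Z^{b'}d\eta$. The law of $B$ on $A$ is $k\rho$, so $k$ is finite $\rho$-almost everywhere. By the Markov property, the left side of \eqref{e.form} also equals $k(b')\rho(db')\,Z^{b'}(\m)\,\nu^{b'}(d\m)$. Test both expressions on a countable algebra generating the Borel sets of metric maps. We find that the finite measures $Z^{b'}\eta$ and $k(b')Z^{b'}\nu^{b'}$ coincide for $\rho$-almost every $b'$. For such $b'$, the function $Z^{b'}$ is positive, and finite almost everywhere for both $\eta$ and $\nu^{b'}$. So we may divide by it.
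\end{proof}

Next, the step of type 3 removes the boundary condition. We view $\MQ^\ell$ as $(0,\infty)\times S$, where the first coordinate is the length $w$ of the root edge and the second records the skeleton and the other lengths.

\begin{lemma}\label{l.boundary}
For every $b\in\R^{2\ell}$, the measure $\nu^b$ is a positive multiple of $\nu_\ell$. For every $t>0$, the measure $\theta_t\nu_\ell$ is a multiple of $\nu_\ell$.
\end{lemma}

\begin{proof}
Fix $b_1,\dots,b_{2\ell-1}$, and write $\P^y,\nu^y,Z^y$ for the objects with $b_0=y$. Perform a step of type 3, and let $\phi(t)$ be the value at the tip of the root edge. By \eqref{e.cut},
\[
\P^y\big(w>t,\ \phi(t)\in dx,\ \BM'\in d\m\big)=g_t(y,x)\,dx\;Z^x(\m)\;\theta_t\nu^y(d\m).
\]
Since $g_t>0$, Lemma \ref{l.cancel} shows that, for all $y$ and $t$,
\begin{equation}\label{e.shift}
\theta_t\nu^y\text{ is a multiple of }\nu^x\text{ for Lebesgue-almost every }x.
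\end{equation}

Take $y,y'\in\R$, and $t$ so small that $\nu^y$ and $\nu^{y'}$ both charge $\{w>t\}$. Some $x$ satisfies \eqref{e.shift} for both $y$ and $y'$, so $\theta_t\nu^y$ and $\theta_t\nu^{y'}$ are positive multiples of each other. In other words, $\nu^y=C_t\,\nu^{y'}$ on $\{w>t\}$ for some $C_t\in(0,\infty)$. These sets increase to $\MQ^\ell$ as $t\downarrow0$. Hence $C_t$ does not depend on $t$, and $\nu^y$ is a positive multiple of $\nu^{y'}$.

Changing $b_0$ thus only multiplies $\nu^b$ by a constant. By rerooting, the same is true of every coordinate, which proves the first claim. The second follows from the first and \eqref{e.shift}.
\end{proof}

The steps of types 1 and 2 now link consecutive perimeters.

\begin{lemma}\label{l.peel}
For every $\ell\geq1$ there are $\lambda_\ell>0$ and $a_\ell^+,a_\ell^-\geq0$ such that
\begin{equation}\label{e.peel}
\nu_\ell|_{A_\pm}=a^\pm_\ell\,e^{-\lambda_\ell w}dw\otimes\nu_{\ell\pm1}.
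\end{equation}
\end{lemma}

\begin{proof}
By Lemmas \ref{l.boundary} and \ref{l.memory}, there are $\lambda_\ell\in\R$ and $\sigma$-finite measures $\eta^\pm$ on $\MQ^{\ell\pm1}$ with $\nu_\ell|_{A_\pm}=e^{-\lambda_\ell w}dw\otimes\eta^\pm$. Take $b=0$ and set $G(x)=\int_0^\infty e^{-\lambda_\ell w}g_w(0,x)\,dw$. On $A_+$, let $\sigma$ be the spin at the revealed vertex. Integrating out the root edge gives
\begin{align*}
\P^0(A_+,\ \sigma\in dx,\ \BM'\in d\m)&=G(x)\mu(dx)\;Z^{(x,x,x,0,\dots,0)}(\m)\;\eta^+(d\m),\\
\P^0(A_-,\ \BM'\in d\m)&=G(0)\;Z^{0}(\m)\;\eta^-(d\m).
\end{align*}
If $\lambda_\ell\leq0$, then $G\equiv\infty$, which forces $\eta^+=\eta^-=0$. This is impossible, because $\nu_\ell$ is non-zero and invariant under rerooting, and every map can be rerooted into $A_+\cup A_-$. So $\lambda_\ell>0$ and $0<G<\infty$. Both displays then have the form \eqref{e.form} with $\rho\neq0$. By Lemmas \ref{l.cancel} and \ref{l.boundary}, $\eta^\pm$ is a multiple of $\nu_{\ell\pm1}$.
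\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Proposition \ref{p.easy} gives $(1)\Rightarrow(2)$. The implication $(2)\Rightarrow(3)$ is trivial, and so is the last assertion, since $q=0$ allows no interior vertex. We assume (3) and prove (1).

Every skeleton other than $\dagger$ can be rerooted into $A_+\cup A_-$. So \eqref{e.peel} and induction on the number of edges show that the measures $\nu_\ell$ have a density $f$ with respect to $d\m$ that is continuous on each orthant, with $f(\dagger)=1$. A continuous density is unique. Hence $f$ is invariant under rerooting, and
\begin{equation}\label{e.rec}
f(\m)=a^\pm_\ell\,e^{-\lambda_\ell w_e}f(\m')
\end{equation}
whenever $\m'$ is obtained from $\m\in\MQ^\ell$ by removing an edge $e$ of kind $(\pm)$.

Any reduction of $\m\in\MQ^\ell$ to $\dagger$ contains a step from half-perimeter $\ell$ to $\ell-1$, so $a_\ell^-$ is a factor of $f(\m)$. Since $\nu_\ell\neq0$, we get $a_\ell^->0$. Now divide $\nu_\ell$, and $f$ on $\MQ^\ell$, by $a_1^-\cdots a_\ell^-$. Then \eqref{e.rec} holds with $a_\ell^-$ replaced by $1$ and $a_\ell^+$ replaced by $q_\ell:=a_\ell^+a_{\ell+1}^-$. It remains to see that $\lambda_\ell$ and $q_\ell$ do not depend on $\ell$.

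Take the map made of $\ell\geq2$ petals, on which $f>0$ by \eqref{e.rec}. Removing two of its petals, of lengths $w\neq w'$, in either order gives
\[
\lambda_\ell w+\lambda_{\ell-1}w'=\lambda_\ell w'+\lambda_{\ell-1}w.
\]
So all the $\lambda_\ell$ are equal to one number $\lambda>0$.

Next, take the map made of $\ell\geq1$ petals, and insert on one petal an interior vertex carrying a loop. A reduction of this map $\m$ has exactly one step of kind $(+)$. Performing that step first gives $f(\m)=q_\ell e^{-\lambda L(\m)}$. Removing the other $\ell-1$ petals first gives $f(\m)=q_1e^{-\lambda L(\m)}$. So all the $q_\ell$ are equal to one number $q\geq0$.

Iterating \eqref{e.rec} now yields $f(\m)=q^{n(\m)}e^{-\lambda L(\m)}$ for every $\m$. By Lemma \ref{l.boundary}, $\P^b=\nu^b(d\m)\Gamma^b_\m(d\phi)$ is a positive multiple of $M^b$. As it is a probability measure, $W^b<\infty$ and $\P^b=M^b/W^b$.
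\end{proof}

\begin{rem}\label{r.gff}
Let $\mu$ be Lebesgue measure, so that the decoration is the Gaussian free field. Then assumption (b) fails for every Boltzmann family with $q>0$. To see this, fix $\varepsilon>0$, take $\ell=1$ and $b=(0,R)$ with $R>0$, and let $N$ be the event that all edges are longer than $\varepsilon$.

Given a map in $N$, attach a loop of length $u\leq\varepsilon$ at an arbitrary point of an edge, on a side fixed in advance. This operation is injective, as no other loop is that short. It preserves Lebesgue measure, and by \eqref{e.cut} it multiplies $Z^b$ by $g_u(0,0)$. Hence $\kappa\,\E^b[L\1_N]\leq1$, where $\kappa=q\int_0^\varepsilon e^{-\lambda u}g_u(0,0)\,du>0$.

Completing the square gives $Z^b=Z^0e^{-\mathcal E/2}$, where $\mathcal E$ is the minimum of $\sum_{e=ij}(\sigma_i-\sigma_j)^2/w_e$ over spins with boundary condition $b$. The two phantom vertices are the only vertices of odd degree, so a path joins them, and $\mathcal E\geq R^2/L$ by the Cauchy--Schwarz inequality. The map with one edge gives $W^b\geq(2\lambda)^{-1/2}e^{-\sqrt{2\lambda}R}$. For every $T>0$ we obtain
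\[
\P^b(N)\leq\frac1{\kappa T}+\P^b(L\leq T)\leq\frac1{\kappa T}+\sqrt{2\lambda}\,W^0\,e^{\sqrt{2\lambda}R-R^2/2T}.
\]
Letting $R\to\infty$ and then $T\to\infty$ shows that $\inf_b\P^{1,b}(N)=0$.
\end{rem}

\end{document}
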